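\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{topsep=2pt,itemsep=0pt,label=\roman*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\atw}{\alpha\text{-}\mathsf{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Gt}{\mathcal{G}_t}

\title{Excluding an arbitrary induced minor in graphs without large induced stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Hilaire, Milanič, and Wiederrecht bounded the tree-independence number of $K_{1,d}$-free graphs that exclude a wheel as an induced minor.
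For $d\ge3$, no such bound exists when the excluded graph is non-planar.
We show that it is restored by a small deletion.
For \emph{every} graph $H$, each $K_{1,d}$-free graph without $H$ as an induced minor has a random vertex set that contains every vertex with probability at most $\eps$ and whose removal leaves tree-independence number $\Oh_{d,H}(\eps^{-3})$.
This extends Baker's technique to these graphs.
It gives polynomial-time approximation schemes for \textsc{Maximum Weight Independent Set} and many related problems.

We also show that these graphs cannot be handled by representing them over minor-free graphs.
There are graphs of maximum degree $5$ that exclude the $1$-subdivision of every non-planar graph as an induced minor, but are not region intersection graphs over any proper minor-closed class.
\end{abstract}

\section{Introduction}

The effect of an excluded minor $H$ on treewidth is described by two theorems.
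If $H$ is planar, then the treewidth is bounded, by the Grid Theorem \cite{RS}.
If $H$ is arbitrary, then the treewidth becomes bounded after deleting any prescribed small fraction of the vertices, and the deletions can be spread evenly over the graph.
The second theorem is due to Baker \cite{Baker} for planar graphs and to DeVos et al.\ \cite{DeVos} in general.
It is the standard source of approximation schemes for weighted problems on minor-closed classes.

For induced minors, the role of treewidth is taken by the \emph{tree-independence number} $\atw$ \cite{Yolov,DMS}, which measures a bag by the size of its largest independent set.
Some further assumption is needed here.
Indeed, $K_{n,n}$ has tree-independence number $n$ and does not even contain the four-vertex path as an induced minor.
Dallard et al.\ \cite{DKK} proposed to forbid an induced star $K_{1,d}$.
They conjectured that $K_{1,d}$-free graphs excluding a \emph{planar} induced minor have bounded tree-independence number.
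Choi, Hilaire, Milanič, and Wiederrecht \cite{CHMW} proved this when the excluded graph is a wheel.

That conjecture corresponds to the first of the two theorems above.
In this paper we prove a counterpart of the second.

\subsection{Our results}

Our main theorem places no restriction on the excluded graph.

\begin{theorem}\label{thm:main}
For every positive integer $d$ and every graph $H$ there is a constant $c$ with the following property.
Let $0<\eps\le1$, and let $G$ be a $K_{1,d}$-free graph without $H$ as an induced minor.
Then there is a non-empty list $X_1,\dots,X_r$ of subsets of $V(G)$ such that
\begin{enumerate}
\item every vertex of $G$ belongs to at most $\eps r$ of these sets, and
\item $\atw(G-X_i)\le c\,\eps^{-3}$ for every $i\in[r]$.
\end{enumerate}
\end{theorem}

In the terminology of Galby, Munaro, and Yang \cite{GMY}, these classes are \emph{fractionally tree-independence-number-fragile}.
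In particular, for any non-negative vertex weights, deleting at most an $\eps$-fraction of the weight suffices to bound the tree-independence number.

Neither hypothesis can be dropped.
Complete bipartite graphs show this for the excluded star, and cubic expanders show it for the excluded induced minor.
Deletions are necessary whenever $H$ is non-planar and $d\ge3$, since line graphs of subdivided walls are planar and claw-free.

The proof is algorithmic and has the following consequence.

\begin{theorem}\label{thm:ptas}
Fix a positive integer $d$, a graph $H$, and $0<\eps\le1$.
On $n$-vertex $K_{1,d}$-free graphs without $H$ as an induced minor, \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) can be approximated within a factor of $1-\eps$ in expected time $n^{\Oh_{d,H}(\eps^{-3})}$.

More generally, fix an integer $h$ and a $\mathsf{CMSO}_2$ sentence $\psi$ whose models are closed under taking induced subgraphs.
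On the same graphs, a maximum-weight set $Y$ with $G[Y]\models\psi$ and $\omega(G[Y])\le h$ can be approximated within a factor of $1-\eps$ in expected polynomial time.
\end{theorem}

The second part covers, for example, maximum-weight induced forests, induced bipartite subgraphs, and induced planar subgraphs.
For \textsc{MWIS}, a polynomial-time approximation scheme (PTAS) is the best type of result one can expect.
The problem is $\mathsf{NP}$-hard on planar subcubic graphs \cite{GJ}, and hence for all non-planar $H$ and $d\ge4$.
Moreover, unless $\mathsf{FPT}=\mathsf{W}[1]$, it has no scheme with running time $f(\eps)n^{\Oh(1)}$ on unit disk graphs \cite{Marx}, to which Theorem~\ref{thm:ptas} applies.

One might hope to deduce such results from the theory of minors.
A graph $G$ is a \emph{region intersection graph} over a \emph{host} graph $M$ if it is the intersection graph of connected subgraphs of $M$.
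Write $F^{(1)}$ for the $1$-subdivision of a graph $F$.
If $M$ has no $F$ minor, then $G$ has no $F^{(1)}$ induced minor \cite{Lee}.
Lokshtanov and McCarty independently asked whether every class excluding an induced minor can be represented over hosts excluding a minor (see \cite{BH}).
Bonnet and Hickingbotham \cite{BH} gave counterexamples that exclude $K_6^{(1)}$.
Their graphs contain arbitrarily large induced stars, so they do not decide the question in our setting.
We show that the answer is negative even for bounded degree.

\begin{theorem}\label{thm:rig}
For every positive integer $n$ there is a graph $G_n$ with $\Oh(n^2)$ vertices and maximum degree $5$ such that
\begin{enumerate}
\item for every non-planar graph $F$, the graph $F^{(1)}$ is not an induced minor of $G_n$, and
\item if $G_n$ is a region intersection graph over $M$, then $M$ has a $K_n$ minor.
\end{enumerate}
\end{theorem}

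In particular, $G_n$ excludes $K_5^{(1)}$.
The order of the clique in ii) is optimal up to a constant factor, since $G_n$ is a region intersection graph over $G_n^{(1)}$, which has $\Oh(n^2)$ edges.

\subsection{Our method: Charging each vertex at its own scale}

Korhonen and Lokshtanov \cite{KL} showed that $m$-edge graphs excluding an induced minor have balanced separators of size $\Oh(\sqrt m)$.
We apply such separators recursively, and two difficulties have to be overcome.

The first is that the recursion has unbounded depth, so we cannot afford to lose a fixed fraction of the weight at each level.
We partition the graph greedily into heavy subsets of closed neighbourhoods, and we call the weight $a(u)$ of the part containing $u$ the \emph{scale} of $u$.
Each step of the recursion has a threshold $\theta$, and its cost can be distributed so that $u$ pays a fraction $\Oh(\eps)\cdot\min\{a(u)/\theta,\theta/a(u)\}$ of its weight.
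The thresholds decrease geometrically, so these fractions sum to $\Oh(\eps)$.

The second difficulty is that parts heavier than $\theta$ are put into the current bag, where they could accumulate.
We prove that only boundedly many pairwise non-adjacent connected sets can each see a large portion of a bag.
All such sets can then be destroyed at the price of a constant number of separators, without deleting anything from the bag.
The condition on induced stars is essential for this step.

Several ingredients have precedents.
Removing heavy neighbourhoods before applying the separator theorem is a known device (see, e.g., \cite{FKLL}).
Our Lemma~\ref{lem:sep} is an analogue of separator theorems for planar graphs with vertex costs \cite{Djidjev}.
Summing separator costs as a geometric series goes back to Lipton and Tarjan \cite{LT}, and deriving a packing--covering bound from separators follows Robertson and Seymour \cite{RS}.
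Theorem~\ref{thm:rig} uses Tutte's signed crossing numbers \cite{Tutte}: our gadget has an obstruction to planarity that is visible over the integers and vanishes modulo~$2$.

\subsection{Related work}

For planar $H$, Chudnovsky, Czyżewska, Pilipczuk, and Rzążewski \cite{CCPR} proved a polylogarithmic bound in the conjecture of Dallard et al.
The conjecture itself has been confirmed for excluded forests \cite{HJ} and within outerstring graphs \cite{BCKV}, among other cases.
Theorem~\ref{thm:main} does not imply the conjecture, and our proof uses none of these results.

Fractional fragility was introduced by Dvořák \cite{Dv16}, who established it, with respect to treewidth, for subgraph-closed classes of bounded degree with strongly sublinear separators.
Hickingbotham \cite{Hick} obtained Baker-type layerings for graphs of bounded degree that exclude an induced minor.
Theorem~\ref{thm:main} allows arbitrarily large degrees and cliques.
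For instance, line graphs of $K_t$-minor-free graphs are claw-free and exclude $K_t^{(1)}$.
Applied to them, Theorem~\ref{thm:main} and the Grid Theorem recover the fractional edge-deletion form of the theorem of DeVos et al.

Bonnet and Hickingbotham \cite{BH} conjectured that \textsc{Maximum Independent Set} has a PTAS on every class excluding an induced minor.
Bonnet and Chang showed that the problem is $\mathsf{NP}$-hard already for a planar excluded graph \cite{BChard}, and they gave a quasi-polynomial-time approximation scheme for \textsc{MWIS} for every excluded graph \cite{BCqptas}.
Theorem~\ref{thm:ptas} brings this down to polynomial time for $K_{1,d}$-free graphs, but does not settle the general conjecture.
The weights are the main difficulty in our setting, since without them one can combine the separator theorem with local search as in \cite{CH}.

\section{Preliminaries}\label{sec:prelim}

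Graphs are finite and simple, logarithms have base $2$, and $[n]=\{1,\dots,n\}$.
For $X\subseteq V(G)$, we write $\alpha(X)$ for the independence number of $G[X]$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.
The closed neighbourhood of a vertex $v$ is $N[v]$.
We identify components with their vertex sets.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
For a weight function $w$ we put $w(X)=\sum_{v\in X}w(v)$.
A graph is \emph{$K_{1,d}$-free} if it has no induced $K_{1,d}$.
In such a graph, $\alpha(N[v])\le d$ for every vertex $v$.

\paragraph{Induced minors.}
An \emph{induced minor model} of $H$ in $G$ is a family $(X_x)_{x\in V(H)}$ of disjoint non-empty connected vertex sets such that distinct $X_x$ and $X_y$ are joined by an edge exactly when $xy\in E(H)$.
If such a model exists, $H$ is an \emph{induced minor} of $G$.
For $t\ge3$, let $\Gt$ be the class of graphs without $K_t^{(1)}$ as an induced minor.
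Every graph on at most $t$ vertices is an induced minor of $K_t^{(1)}$.
Hence it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:ptas} for $K_{1,d}$-free graphs in $\Gt$.

\paragraph{Tree-decompositions.}
A \emph{tree-decomposition} of $G$ assigns to each node of a tree a subset of $V(G)$, its \emph{bag}.
Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree.
The \emph{tree-independence number} $\atw(G)$ is the least $k$ such that $G$ has a tree-decomposition in which every bag has independence number at most $k$.

\medskip
The structural proofs rely on three known results.

\begin{theorem}[Korhonen and Lokshtanov \cite{KL}]\label{thm:KL}
For every $t\ge3$ there is a constant $c_0$ such that every graph in $\Gt$ with $n\ge1$ vertices and $m$ edges has a set of at most $c_0\sqrt{n+m}$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
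Such a set can be found in expected polynomial time.
\end{theorem}

\begin{theorem}[Hanani and Tutte, see \cite{Tutte}]\label{thm:HT}
A graph is planar if it has a drawing in the plane in which any two edges without a common end cross an even number of times.
\end{theorem}

\begin{theorem}[Thomassen \cite{Thomassen}; see also Seymour \cite{Seymour}]\label{thm:web}
Let $s_0,s_1,s_2,s_3$ be distinct vertices of a graph $M$ in which every $s_0$--$s_2$ path meets every $s_1$--$s_3$ path.
Then $M$ is a subgraph of a graph of the following form.
Take a plane graph $M_0$ with outer cycle $s_0s_1s_2s_3$ whose inner faces are triangles.
For each inner face $f$, add a possibly empty clique $Q_f$ of new vertices, and join it completely to the three vertices of $f$.
\end{theorem}

\section{Bounded degree does not force a minor-free host}\label{sec:rig}

We begin with Theorem~\ref{thm:rig}, whose proof is independent of the later sections.

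\subsection{The construction}

The gadget $\Gamma$ has four \emph{terminals} $s_0,\dots,s_3$, two \emph{hubs} $h_0,h_1$, and eight further vertices $v_j$ for $j\in\mathbb{Z}_8$.
Indices of terminals are read modulo $4$, and indices of hubs modulo $2$.
The edges are
\[
v_js_j,\qquad v_jh_j,\qquad v_jv_{j+1},\qquad v_jv_{j+4}\qquad(j\in\mathbb{Z}_8).
\]
Thus the cycle $v_0v_1\dots v_7$ winds twice around the terminals.
The graph induced by the vertices $v_j$ is triangle-free.

To obtain $G_n$, arrange $n^2$ copies of $\Gamma$ in an $n\times n$ array.
Identify the terminal $s_2$ of each copy with the terminal $s_0$ of the copy to its right, and its terminal $s_3$ with the terminal $s_1$ of the copy below it.
Then $G_n$ has $\Oh(n^2)$ vertices and maximum degree $5$.

Call two edges \emph{remote} if their sets of ends are anticomplete.

\begin{lemma}\label{lem:even}
The graph $G_n$ has a drawing in the plane in which any two remote edges cross an even number of times.
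\end{lemma}

\begin{proof}
We draw different gadgets in different cells of a square grid.
It therefore suffices to draw $\Gamma$ in a disc with $s_0,s_1,s_2,s_3$ on the boundary in this order.

Put $b_j=v_jh_j$.
Contracting the four triangles $\{s_j,v_j,v_{j+4}\}$ turns $\Gamma$ into a $4$-cycle with two subdivided diagonals, with every edge doubled.
Draw this multigraph in the disc so that each of $b_0,b_4$ crosses each of $b_1,b_5$ once and there are no other crossings.
Now expand the triangles locally.
Every new crossing involves two edges that have ends in the same triangle, and such edges are not remote.
So the only remote pairs that cross are $\{b_5,b_0\}$ and $\{b_1,b_4\}$.

Pulling the edge $b_j$ over the hub $h_{j+1}$ changes the parity of its number of crossings with each of the four edges at that hub, and changes no other parity.
Among these four edges, exactly $b_{j-3}$ and $b_{j+3}$ are remote from $b_j$.
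Perform this move for $j=0,3,6,1$.
The pairs $\{b_5,b_0\}$ and $\{b_1,b_4\}$ change parity once.
The pairs $\{b_0,b_3\}$, $\{b_3,b_6\}$, and $\{b_6,b_1\}$ change parity twice.
No other remote pair is affected.
\end{proof}

\subsection{Crossings in the host}

\begin{lemma}\label{lem:cross}
Let $s_0,\dots,s_3,h_0,h_1$ be distinct vertices of a graph $M$.
For $j\in\mathbb{Z}_8$, let $R_j$ be a connected set containing $s_j$ and $h_j$.
Suppose that $R_j\cap R_{j+3}=\emptyset$ for all $j$, and that every vertex other than $h_0,h_1$ belongs to at most two of the sets $R_j$.
Then $M$ has an $s_0$--$s_2$ path and an $s_1$--$s_3$ path that are disjoint.
\end{lemma}

\begin{proof}
Suppose not, and take $M_0$ and the cliques $Q_f$ from Theorem~\ref{thm:web}.
The two hubs do not lie in the same clique $Q_f$.
Otherwise all eight sets $R_j$ would contain a vertex of $f$, whereas these three vertices meet at most six of the sets.

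If a hub lies in $Q_f$, represent it by a point inside the face $f$.
For each $j$, choose an $s_j$--$h_j$ path within $R_j$.
Its vertices in $M_0$, taken in order, form a path of $M_0$.
If $h_j\in Q_f$, extend this path by an arc inside $f$ to the point representing $h_j$.
We obtain curves $\gamma_j$ from $s_j$ to $h_j$ in the closed disc bounded by the outer cycle, and
\[
\gamma_j\cap\gamma_{j+3}=\emptyset\qquad\text{for all }j\in\mathbb{Z}_8.
\]
As $\gamma_j$ avoids both $\gamma_{j+3}$ and $\gamma_{j-3}$, it avoids the ends of all curves whose index has the other parity.

Orient $\gamma_j$ towards its hub if $j\equiv0,1\pmod4$, and away from its hub otherwise.
For even $i$ and odd $j$, let $x_{ij}\in\mathbb{Z}$ be the algebraic intersection number of $\gamma_i$ and $\gamma_j$.
It is well defined by the preceding remark, and it is zero unless $i$ and $j$ are consecutive in $\mathbb{Z}_8$.

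Let $T\subseteq\mathbb{Z}_8$ contain exactly one index from each residue class modulo $4$.
The two curves with even index in $T$ form a curve from $s_0$ to $s_2$.
The other two form a curve from $s_1$ to $s_3$.
Both lie in the disc, so for a suitable orientation of the plane, independent of $T$, we have
\[
\sum_{i\in T\text{ even}}\ \sum_{j\in T\text{ odd}}x_{ij}=1.
\]
The set $T=\{j,j+1,j+3,j+6\}$ contains only one consecutive pair.
Hence every consecutive pair has intersection number $1$.
But $T=\{0,1,2,3\}$ contains three consecutive pairs, which gives $3=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
\textbf{Statement i).}
Consider an induced minor model of $F^{(1)}$ in $G_n$, with sets $X_x$ for $x\in V(F)$ and $X_{xy}$ for $xy\in E(F)$.
Choose a vertex in each $X_x$.
For every edge $xy$, join the two chosen vertices by a path within $X_x\cup X_{xy}\cup X_y$.
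Paths belonging to edges without a common end are anticomplete, so they cross an even number of times in the drawing from Lemma~\ref{lem:even}.
After a small perturbation the paths form a drawing of $F$, and $F$ is planar by Theorem~\ref{thm:HT}.

\smallskip
\textbf{Statement ii).}
Consider a representation of $G_n$ over $M$.
The terminals and hubs of all gadgets form an independent set, so their regions are pairwise disjoint.
Contract each of these regions to a single vertex with the same name, and call the resulting graph $M'$.

Fix a gadget, and let $R_j\subseteq V(M')$ be the image of the region of $v_j$.
This set is connected, and the only contracted vertices in it are $s_j$ and $h_j$.
Since $v_j$ and $v_{j+3}$ are non-adjacent, $R_j\cap R_{j+3}=\emptyset$.
Each terminal of the gadget lies in exactly two of the sets.
Each uncontracted vertex lies in at most two, because the vertices $v_j$ induce a triangle-free graph.
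So Lemma~\ref{lem:cross} applies to $M'[R_0\cup\dots\cup R_7]$ and gives two disjoint paths, a horizontal one from $s_0$ to $s_2$ and a vertical one from $s_1$ to $s_3$.
This subgraph is connected, so it also contains a path joining the two whose interior avoids both.

The subgraphs belonging to different gadgets intersect only in shared terminals.
Concatenate the horizontal paths in each row and the vertical paths in each column.
We obtain $2n$ disjoint paths, and each row is joined to each column within their common gadget.
Thus $M'$ has a $K_{n,n}$ minor, and $M$ has a $K_n$ minor.
\end{proof}

\section{Cheap separators from a greedy partition}\label{sec:sep}

We now turn to Theorem~\ref{thm:main}.
The aim of this section is a weighted form of Theorem~\ref{thm:KL}.
To simulate weights we use two operations that preserve $\Gt$.

\begin{lemma}\label{lem:twins}
Let $G\in\Gt$.
Let $G'$ be obtained from $G$ by adding a vertex $u'$ that either has exactly one neighbour, or satisfies $N_{G'}[u']=N_{G'}[u]$ for some $u\in V(G)$.
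Then $G'\in\Gt$.
\end{lemma}

\begin{proof}
Suppose that $(X_x)$ is an induced minor model of $K_t^{(1)}$ in $G'$.
Then $u'\in X_y$ for some $y$, and we derive a contradiction by finding a model that avoids $u'$.

Suppose that $u'$ has one neighbour.
As $y$ has degree at least $2$, we have $X_y\ne\{u'\}$.
So the neighbour of $u'$ lies in $X_y$, and $u'$ can be removed from $X_y$.

Now suppose that $u$ and $u'$ have the same closed neighbourhood.
If the model does not use $u$, replace $u'$ by $u$.
If $u\in X_y$, remove $u'$.
Otherwise $u\in X_x$ for a neighbour $x$ of $y$.
By the symmetry between $u$ and $u'$, we may assume that $y$ is a subdivision vertex.
Let $x'$ be its other neighbour.
Since $x$ and $x'$ are non-adjacent, neither $u$ nor $u'$ has a neighbour in $X_{x'}$.
Hence some component $Y$ of $G'[X_y\setminus\{u'\}]$ has a neighbour in $X_{x'}$.
This component is adjacent to $u'$, and therefore to $u$.
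So we may replace $X_y$ by $Y$.
\end{proof}

For the rest of this section, let $G\in\Gt$, and let $w$ assign a positive integer to every vertex.
We construct the \emph{greedy partition} $P_1,P_2,\dots$ of $V(G)$ as follows.
While unassigned vertices remain, choose $v\in V(G)$ maximising the weight of the unassigned vertices in $N[v]$, and let these vertices form the next part.
Put $a_i=w(P_i)$, and define the \emph{scale} of a vertex $u\in P_i$ to be $a(u)=a_i$.
For $U\subseteq V(G)$, let
\[
q(U)=\sum_{u\in U}w(u)\,a(u).
\]
If $u\in P_i$, the greedy choice gives $w\big(N[u]\cap(P_i\cup P_{i+1}\cup\cdots)\big)\le a(u)$.
Counting each edge at an end that lies in the earlier part, we obtain
\begin{equation}\label{eq:edges}
\sum_{u\in U}w(u)^2+\sum_{uv\in E(G[U])}w(u)w(v)\le q(U).
\end{equation}
Let $c_1=18c_0$, where $c_0$ is the constant of Theorem~\ref{thm:KL}.

\begin{lemma}\label{lem:sep}
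Every non-empty $U\subseteq V(G)$ has a subset $S$ with $w(S)\le c_1\sqrt{q(U)}$ such that $q(D)\le\frac34q(U)$ for every component $D$ of $G[U\setminus S]$.
\end{lemma}

\begin{proof}
Replace every vertex $u$ of $G[U]$ by a clique of $w(u)$ \emph{copies}, and join all copies of adjacent vertices.
Then attach $a(u)-1$ new leaves to each copy of $u$.
The resulting graph $G^*$ belongs to $\Gt$ by Lemma~\ref{lem:twins}.
It has exactly $q(U)$ vertices, and by \eqref{eq:edges} it has at most $2q(U)$ edges.
Theorem~\ref{thm:KL} gives a set $S^*$ with $|S^*|\le c_0\sqrt{3q(U)}$ such that every component of $G^*-S^*$ has at most $\frac23q(U)$ vertices.

Call a copy \emph{spoiled} if it or one of its attached leaves belongs to $S^*$.
Let $S$ consist of all $u\in U$ with at least $w(u)/10$ spoiled copies.
Then $w(S)\le10|S^*|\le c_1\sqrt{q(U)}$.

Let $D$ be a component of $G[U\setminus S]$.
The unspoiled copies of its vertices, together with their leaves, form a connected set in $G^*-S^*$ of size at least $\frac9{10}q(D)$.
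Hence $q(D)\le\frac{20}{27}q(U)\le\frac34q(U)$.
\end{proof}

For a constant factor more, the separator can also meet every member of a family with bounded packing number.

\begin{lemma}\label{lem:hit}
Let $U\subseteq V(G)$ be non-empty and let $p\ge1$.
Let $\mathcal F$ be a family of non-empty connected subsets of $U$ that has at most $p$ pairwise anticomplete members.
Then there is a set $S\subseteq U$ with $w(S)\le8pc_1\sqrt{q(U)}$ such that
\begin{enumerate}
\item $S$ meets every member of $\mathcal F$, and
\item $q(D)\le\frac34q(U)$ for every component $D$ of $G[U\setminus S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|U|$.
Let $S_0$ be given by Lemma~\ref{lem:sep}.
For a component $D$ of $G[U\setminus S_0]$, let $p_D$ be the largest number of pairwise anticomplete members of $\mathcal F$ contained in $D$.
Distinct components are anticomplete, so $\sum_Dp_D\le p$.
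Whenever $p_D\ge1$, apply the induction hypothesis to $D$ and the members it contains.
This is possible because $q(D)<q(U)$ implies $D\ne U$.

Let $S$ be the union of $S_0$ and the sets so obtained.
Every member of $\mathcal F$ meets $S_0$ or lies in one component, so i) holds, and ii) is inherited from $S_0$.
Finally, since $8(1-\sqrt{3/4})>1$,
\[
w(S)\le c_1\sqrt{q(U)}+8pc_1\sqrt{\tfrac34q(U)}\le8pc_1\sqrt{q(U)}.\qedhere
\]
\end{proof}

\section{Connected sets with large boundaries}\label{sec:boundary}

We will apply Lemma~\ref{lem:hit} to the connected sets that see a large portion of a bag.
The next lemma bounds their packing number.
It is important that this bound does not depend on the independence number of the bag.

\begin{lemma}\label{lem:boundary}
For all $d\ge1$ and $t\ge3$ there are positive integers $p$ and $\kappa_0$ with the following property.
Let $G\in\Gt$ be $K_{1,d}$-free, let $\kappa\ge\kappa_0$ be an integer, and let $Z\subseteq V(G)$ satisfy $\alpha(Z)\le2\kappa$.
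Then there are no $p$ pairwise anticomplete connected sets $D_1,\dots,D_p\subseteq V(G)\setminus Z$ with $\alpha(N(D_\ell)\cap Z)\ge\kappa$ for all $\ell\in[p]$.
\end{lemma}

\begin{proof}
Put
\[
\lambda=td+(2td+1)\binom t2,\qquad p=4d\lambda,\qquad \kappa_0=2^{p+1}dt\big((p+1)^2d+1\big).
\]
Suppose that $D_1,\dots,D_p$ exist.
We construct an induced minor model of $K_t^{(1)}$.

\smallskip
\textbf{Choosing $t$ stars in $Z$.}
Let $J$ be a maximal independent subset of $Z$, so $|J|\le2\kappa$.
For each $z\in Z$ choose $\pi(z)\in J\cap N[z]$.
Note that $\pi(y)=y$ for $y\in J$.
For each $\ell\in[p]$, choose an independent set $I_\ell\subseteq N(D_\ell)\cap Z$ of size $\kappa$.
As $G$ is $K_{1,d}$-free, $|\pi(I_\ell)|\ge\kappa/d$.

For $y\in J$, let $\Lambda(y)=\{\ell\in[p]: y\in\pi(I_\ell)\}$.
Then $\sum_{y\in J}|\Lambda(y)|\ge p\kappa/d$.
The vertices with $|\Lambda(y)|<\lambda$ contribute at most $2\kappa\lambda=p\kappa/(2d)$ to this sum.
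Hence at least $\kappa/(2d)$ vertices satisfy $|\Lambda(y)|\ge\lambda$.
By the pigeonhole principle, there are $\Lambda\subseteq[p]$ and $J'\subseteq J$ with $|\Lambda|\ge\lambda$ and $|J'|\ge\kappa/(2^{p+1}d)$ such that $\Lambda(y)=\Lambda$ for all $y\in J'$.

For $y\in J'$ and $\ell\in\Lambda$, choose $z_{y,\ell}\in I_\ell$ with $\pi(z_{y,\ell})=y$, and put
\[
Y_y=\{y\}\cup\{z_{y,\ell}:\ell\in\Lambda\}.
\]
These sets lie in different fibres of $\pi$, so they are disjoint.
Each has at most $p+1$ vertices.
They all lie in $J\cup I_1\cup\dots\cup I_p$, and every vertex has at most $(p+1)d$ neighbours in this union of $p+1$ independent sets.
Thus each $Y_y$ is adjacent to at most $(p+1)^2d$ of the others.
By the choice of $\kappa_0$, we can greedily pick $y_1,\dots,y_t\in J'$ such that $Y_{y_1},\dots,Y_{y_t}$ are pairwise anticomplete.

\smallskip
\textbf{Choosing the connections.}
Every vertex of $Z$ has neighbours in at most $d$ of the sets $D_\ell$.
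Remove from $\Lambda$ the at most $td$ indices $\ell$ for which some $y_i$ has a neighbour in $D_\ell$.
On the remaining indices, draw an arc from $\ell$ to $\ell'\ne\ell$ if $z_{y_i,\ell}$ has a neighbour in $D_{\ell'}$ for some $i\in[t]$.
All out-degrees are at most $td$, so the underlying graph is $2td$-degenerate and therefore $(2td+1)$-colourable.
It thus has an independent set of size $\binom t2$.
Label its members $\ell_{ij}=\ell_{ji}$, for distinct $i,j\in[t]$, and define
\[
X_i=\{y_i\}\cup\{z_{y_i,\ell_{ij}}: j\in[t]\setminus\{i\}\}
\qquad\text{and}\qquad
X_{ij}=D_{\ell_{ij}}.
\]
All these sets are connected and pairwise disjoint.
The sets $X_i$ are pairwise anticomplete, and so are the sets $X_{ij}$.
Each $X_{ij}$ is adjacent to $X_i$ and to $X_j$.
By the choice of the indices, it is not adjacent to $X_g$ for any $g\notin\{i,j\}$.
This is an induced minor model of $K_t^{(1)}$, contradicting $G\in\Gt$.
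\end{proof}

\section{Excluding an arbitrary induced minor}\label{sec:main}

We first treat a single weight function, and then deduce Theorem~\ref{thm:main} by reweighting.

\begin{theorem}\label{thm:weighted}
For all $d\ge1$ and $t\ge3$ there are constants $c_2$ and $k_0$ with the following property.
Let $G\in\Gt$ be $K_{1,d}$-free, let $w$ assign a positive integer to every vertex, and let $k\ge k_0$ be an integer.
Then there is a set $X\subseteq V(G)$ with
\[
w(X)\le\frac{c_2}{k}\,w(V(G))\qquad\text{and}\qquad\atw(G-X)\le2dk^3.
\]
\end{theorem}

\begin{proof}
Take $p$ and $\kappa_0$ from Lemma~\ref{lem:boundary}.
Put $k_0=\kappa_0$, $c_2=d+160pc_1$, and $\kappa=dk^3$.
Let the parts $P_i$, their weights $a_i$, the scales $a(u)$, and the function $q$ be as in Section~\ref{sec:sep}.
They are computed once, for the whole graph.

\smallskip
\textbf{Levels.}
For integers $j\ge0$ and sets $U\subseteq V(G)$, define
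\[
\theta_j=\Big(\frac43\Big)^{j/2}
\qquad\text{and}\qquad
\varphi_j(U)=\sum_{u\in U}w(u)\min\Big\{\frac{a(u)}{\theta_j^2},\frac1{a(u)}\Big\}.
\]
The minimum equals its first term if $a(u)\le\theta_j$, and its second term if $a(u)\ge\theta_j$.
For $j\ge1$ we have
\begin{equation}\label{eq:step}
\varphi_{j-1}(U)\le\tfrac43\varphi_j(U).
\end{equation}
The \emph{level} of $U$ is the least $j\ge0$ with $\varphi_j(U)\le k^2$.
It exists because $\varphi_j(U)$ tends to zero.
By \eqref{eq:step}, a set $U$ of level $j\ge1$ satisfies
\begin{equation}\label{eq:full}
\varphi_j(U)>\tfrac34k^2.
\end{equation}

\smallskip
\textbf{The recursion.}
We build a rooted tree whose nodes carry pairs $(U,B)$ of disjoint vertex sets with $\alpha(B)\le\kappa$.
The root carries $(V(G),\emptyset)$.
Along the way we \emph{discard} vertices, and $X$ will be the set of all discarded vertices.
At a node $(U,B)$, let $j$ be the level of $U$ and proceed as follows.
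\begin{enumerate}[label=\arabic*.]
\item Consider each part $P_i$ with $a_i\ge\theta_j$ that meets $U$.
If $w(P_i\cap U)<a_i/k$, discard $P_i\cap U$.
Otherwise keep it.
Let $A$ be the union of the kept sets.
The bag of the node is $A\cup B$.
\item Let $L=\{u\in U: a(u)<\theta_j\}$.
If $L=\emptyset$, the node is a leaf.
Otherwise apply Lemma~\ref{lem:hit} to $L$ and the family
\[
\mathcal F=\big\{D\subseteq L: D\text{ is connected and }\alpha\big(N(D)\cap(A\cup B)\big)\ge\kappa\big\},
\]
and discard the resulting set $S$.
\item For each component $D$ of $G[L\setminus S]$, create a child carrying $\big(D,\,N(D)\cap(A\cup B)\big)$.
\end{enumerate}

\smallskip
\textbf{Claim 1:}
The recursion is well defined, every bag has independence number at most $2\kappa$, and the level strictly decreases from a node to each of its children.
\smallskip

Every set kept in step~1 contributes at least $1/k$ to $\varphi_j(U)\le k^2$.
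So at most $k^3$ sets are kept.
Each lies in a closed neighbourhood, which gives $\alpha(A)\le dk^3=\kappa$ and $\alpha(A\cup B)\le2\kappa$.
By Lemma~\ref{lem:boundary} with $Z=A\cup B$, the family $\mathcal F$ has fewer than $p$ pairwise anticomplete members, so Lemma~\ref{lem:hit} applies.
Since $q(L)=\theta_j^2\varphi_j(L)\le k^2\theta_j^2$, we obtain
\begin{equation}\label{eq:cost}
w(S)\le8pc_1k\theta_j.
\end{equation}

Let $D$ be a component of $G[L\setminus S]$.
As $D$ avoids $S$, it is not a member of $\mathcal F$.
Hence $\alpha(N(D)\cap(A\cup B))<\kappa$, as required for the child.
Scales are at least $1$, so $L\ne\emptyset$ implies $j\ge1$.
Moreover, $\varphi_j(D)=q(D)/\theta_j^2\le\frac34k^2$, and \eqref{eq:step} gives $\varphi_{j-1}(D)\le k^2$.
Thus the level of $D$ is less than $j$, and the recursion terminates.

\medskip
\textbf{Claim 2:}
The bags form a tree-decomposition of $G-X$.
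\smallskip

The nodes whose set $U$ contains a given vertex $v$ form a path starting at the root.
At its last node $x_v$, the vertex is either discarded or put into $A$.
We show that $B=N(U)\setminus X$ at every node.
This is clear at the root.
Suppose that it holds at $(U,B)$, and let $D$ be a component from step~3.
An undiscarded neighbour of $D$ lies in $A$ if it belongs to $U$, and in $B$ otherwise.
As $A\cup B$ avoids $X$, the equality holds at the child.

Let $v\notin X$.
Then $v$ lies in the bag of $x_v$.
If $v$ lies in the bag of another node, then it belongs to the set $B$ of that node, and hence to the bag of the parent.
So the nodes whose bags contain $v$ form a subtree with top node $x_v$.

Finally, let $uv$ be an edge of $G-X$, and consider the lowest node whose set $U$ contains both ends.
If both ends lay in $L\setminus S$, they would belong to the same child.
So one end, say $v$, is put into $A$ at this node.
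If $u$ is put into $A$ as well, we are done.
Otherwise $x_u$ is a proper descendant of this node.
At $x_u$ we have $u\in A$ and $v\in N(U)\setminus X=B$, so its bag contains the edge.

\medskip
\textbf{Claim 3:}
The total weight discarded in step~1 is at most $\frac dk\,w(V(G))$.
\smallskip

Fix a part $P_i$.
If a subset of $P_i$ is discarded in step~1 at some node, then the sets $U$ below this node avoid $P_i$.
So the nodes at which this happens are pairwise incomparable in the tree, and their sets $U$ are pairwise anticomplete.
Each of these sets meets $P_i$, and $\alpha(P_i)\le d$.
Hence there are at most $d$ such nodes, and together they discard weight at most $da_i/k$ from $P_i$.
Summing over $i$ proves the claim.

\medskip
\textbf{Claim 4:}
The total weight discarded in step~2 is at most $\frac{160pc_1}{k}\,w(V(G))$.
\smallskip

Consider a node with $L\ne\emptyset$, and let $j\ge1$ be its level.
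By \eqref{eq:full} and \eqref{eq:cost},
\[
w(S)\le\frac{32pc_1}{3k}\,\theta_j\varphi_j(U)
=\frac{32pc_1}{3k}\sum_{u\in U}w(u)\min\Big\{\frac{a(u)}{\theta_j},\frac{\theta_j}{a(u)}\Big\}.
\]
Sum this inequality over all such nodes.
By Claim~1, the nodes whose set $U$ contains a given vertex $u$ have distinct levels.
Splitting the levels according to whether $\theta_j\le a(u)$ gives two geometric series, so
\[
\sum_{j\ge0}\min\Big\{\frac{a(u)}{\theta_j},\frac{\theta_j}{a(u)}\Big\}\le\frac{2}{1-\sqrt{3/4}}<15.
\]
The total contribution of $u$ is therefore at most $160pc_1w(u)/k$.
This proves Claim~4, and the theorem follows from the four claims.
\end{proof}

The last step is the standard multiplicative weights argument (see \cite{AHK}).
We round the weights so that they stay small, which will matter in Section~\ref{sec:algo}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\max\{3,|V(H)|\}$, so that $G\in\Gt$, and let $n=|V(G)|\ge1$.
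Put
\[
k=\max\{k_0,\lceil8c_2/\eps\rceil\}\qquad\text{and}\qquad r=\lceil2\eps^{-1}\log(n+1)\rceil.
\]
We choose $X_1,\dots,X_r$ in turn.
Suppose that $X_1,\dots,X_{i-1}$ have been chosen.
Let $\mu_i(v)=2^b$, where $b$ is the number of these sets containing $v$, and let $M_i=\mu_i(V(G))$.
Define $w_i(v)=\lceil n\mu_i(v)/M_i\rceil$.
These weights are positive integers with sum at most $2n$.

Theorem~\ref{thm:weighted} gives a set $X_i$ with $w_i(X_i)\le\eps n/4$ and $\atw(G-X_i)\le2dk^3=\Oh_{d,H}(\eps^{-3})$.
It follows that $\mu_i(X_i)\le\eps M_i/4$, and so
\[
M_{i+1}=M_i+\mu_i(X_i)\le(1+\eps/4)M_i\le2^{\eps/2}M_i.
\]
As $M_1=n$, a vertex lying in $b$ of the sets $X_1,\dots,X_r$ satisfies $2^b\le M_{r+1}\le n2^{\eps r/2}$.
Hence $b\le\log n+\eps r/2\le\eps r$.
\end{proof}

\section{Approximation schemes in \texorpdfstring{$K_{1,d}$}{K1,d}-free graphs}\label{sec:algo}

We combine our decomposition with known exact algorithms.

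\begin{theorem}[\cite{Yolov,DMS} and \cite{Lima}]\label{thm:dp}
Let $G$ be an $n$-vertex graph with positive rational vertex weights.
Suppose that $G$ is given with a tree-decomposition of polynomial size whose bags have independence number at most $\kappa$.
Then \textsc{MWIS} can be solved in time $n^{\Oh(\kappa)}$.
Moreover, for fixed $\kappa$, $h$, and a fixed $\mathsf{CMSO}_2$ sentence $\psi$, one can in polynomial time find a maximum-weight set $Y$ with $G[Y]\models\psi$ and $\omega(G[Y])\le h$, or determine that none exists.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We first check that the sets $X_1,\dots,X_r$ of Theorem~\ref{thm:main}, with their tree-decompositions, can be computed in expected time $n^{\Oh(\kappa)}$, where $\kappa=dk^3=\Oh_{d,H}(\eps^{-3})$.

Each of the $r$ applications of Theorem~\ref{thm:weighted} uses weights of total at most $2n$.
The greedy partition is computed in polynomial time, and $q(V(G))\le4n^2$.
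Hence the graphs $G^*$ in Lemma~\ref{lem:sep} have polynomial size, and their separators are found by Theorem~\ref{thm:KL}.
The level of $V(G)$ is $\Oh(\log n)$, and the sets $U$ at the same depth are disjoint.
So the recursion has $\Oh(n\log n)$ nodes.
Levels can be computed exactly, since each $\theta_j^2$ is rational.

The construction in Lemma~\ref{lem:hit} does not need the numbers $p_D$.
It only needs to know whether a component $D$ contains a member of $\mathcal F$.
For our family, this holds exactly when $\alpha(N(D)\cap(A\cup B))\ge\kappa$, which can be tested in time $n^{\Oh(\kappa)}$.
The construction recurses on disjoint proper subsets, so it makes polynomially many calls.

Now solve the given problem exactly on each $G-X_i$ using Theorem~\ref{thm:dp}, and return the best solution.
Let $Y$ be an optimal solution in $G$ for the input weights $w$.
Feasibility is preserved by taking subsets, so each $Y\setminus X_i$ is feasible.
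By Theorem~\ref{thm:main}, the average of $w(Y\cap X_i)$ over $i\in[r]$ is at most $\eps w(Y)$.
Therefore the returned solution has weight at least $(1-\eps)w(Y)$.
\end{proof}

\section{Conclusion}

We close with some open problems.
Large induced bicliques are an obstruction to the conclusion of Theorem~\ref{thm:main}.
We do not know whether they are the only one among graphs excluding an induced minor.

\begin{question}
Does Theorem~\ref{thm:main} hold, with some function of $\eps$ as the bound, for $K_{d,d}$-free graphs?
\end{question}

A proof would need a new idea, since Lemma~\ref{lem:boundary} fails when many anticomplete paths can all be adjacent to the same independent vertices.

Choi et al.\ \cite{CHMW} also introduced $\alpha$-treedepth.
They showed that it is bounded on a class of $K_{1,d}$-free graphs exactly when the class excludes a long induced path.
A version of Theorem~\ref{thm:main} for this parameter would therefore take the following form.

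\begin{question}
Can the sets in Theorem~\ref{thm:main} be chosen so that the induced paths of each $G-X_i$ have length bounded in terms of $d$, $H$, and $\eps$?
\end{question}

Finally, Baker's bound for planar graphs is linear in $1/\eps$, whereas ours is cubic.

\begin{question}
Can the bound in Theorem~\ref{thm:main} be improved to $\Oh_{d,H}(1/\eps)$?
\end{question}

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{AHK} S.~Arora, E.~Hazan, S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory Comput.} 8 (2012).

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41 (1994).

\bibitem{BCKV} K.~Bešter Štorgel, M.~Choi, H.~Koerts, \DJ.~Vasić. Tree-independence number of $K_{1,d}$-free graph classes. arXiv:2606.20256.

\bibitem{BChard} É.~Bonnet, Y.~Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285.

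\bibitem{BCqptas} É.~Bonnet, Y.~Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025.

\bibitem{BH} É.~Bonnet, R.~Hickingbotham. Induced minors and region intersection graphs. arXiv:2504.21115.

\bibitem{CH} T.~M. Chan, S.~Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. \emph{Discrete Comput. Geom.} 48 (2012).

\bibitem{CHMW} M.~Choi, C.~Hilaire, M.~Milanič, S.~Wiederrecht. Excluding an induced wheel minor in graphs without large induced stars. arXiv:2506.08829.

\bibitem{CCPR} M.~Chudnovsky, J.~Czyżewska, M.~Pilipczuk, P.~Rzążewski. Tree-independence number VII. Excluding a star. arXiv:2512.23887.

\bibitem{DKK} C.~Dallard, M.~Krnc, O.~Kwon, M.~Milanič, A.~Munaro, K.~Štorgel, S.~Wiederrecht. Treewidth versus clique number. IV. Tree-independence number of graphs excluding an induced star. arXiv:2402.11222.

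\bibitem{DMS} C.~Dallard, M.~Milanič, K.~Štorgel. Treewidth versus clique number. II. Tree-independence number. \emph{J. Combin. Theory Ser. B} 164 (2024).

\bibitem{DeVos} M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, D.~Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. \emph{J. Combin. Theory Ser. B} 91 (2004).

\bibitem{Djidjev} H.~N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. \emph{Algorithmica} 28 (2000).

\bibitem{Dv16} Z.~Dvořák. Sublinear separators, fragility and subexponential expansion. \emph{European J. Combin.} 52 (2016).

\bibitem{FKLL} A.~Filtser, N.~Karol, H.~Le, F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513.

\bibitem{GMY} E.~Galby, A.~Munaro, S.~Yang. Polynomial-time approximation schemes for induced subgraph problems on fractionally tree-independence-number-fragile graphs. arXiv:2402.18352.

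\bibitem{GJ} M.~R. Garey, D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.} 32 (1977).

\bibitem{Hick} R.~Hickingbotham. Induced minors, asymptotic dimension, and Baker's technique. arXiv:2508.06190.

\bibitem{HJ} R.~Hickingbotham, G.~Joret. Induced forest minor theorem for graphs without an induced star. arXiv:2609.10406.

\bibitem{KL} T.~Korhonen, D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. \emph{SODA 2024}; arXiv:2308.04795.

\bibitem{Lee} J.~R. Lee. Separators in region intersection graphs. \emph{ITCS 2017}.

\bibitem{Lima} P.~T. Lima, M.~Milanič, P.~Muršič, K.~Okrasa, P.~Rzążewski, K.~Štorgel. Tree decompositions meet induced matchings: beyond Max Weight Independent Set. \emph{ESA 2024}.

\bibitem{LT} R.~J. Lipton, R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9 (1980).

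\bibitem{Marx} D.~Marx. Efficient approximation schemes for geometric problems? \emph{ESA 2005}.

\bibitem{RS} N.~Robertson, P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986).

\bibitem{Seymour} P.~D. Seymour. Disjoint paths in graphs. \emph{Discrete Math.} 29 (1980).

\bibitem{Thomassen} C.~Thomassen. 2-linked graphs. \emph{European J. Combin.} 1 (1980).

\bibitem{Tutte} W.~T. Tutte. Toward a theory of crossing numbers. \emph{J. Combin. Theory} 8 (1970).

\bibitem{Yolov} N.~Yolov. Minor-matching hypertree width. \emph{SODA 2018}.

\end{thebibliography}

\end{document}
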